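# The local energy inequality in the artificial compressibility limit, without pressure estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donatelli and Spirito stated that limits of the artificial compressibility approximation in $\mathbb R^3$ are suitable weak solutions of the Navier–Stokes equations. We show by an explicit example that the pressure estimate on which their proof rests is false. We then give a short argument that uses no uniform pressure estimate. When the approximations satisfy their own local energy inequality, it proves the local energy inequality for the limit, except for possible upward jumps of the local kinetic energy at countably many times. In particular, every limit that is right-continuous in $L^2_{\rm loc}$ is suitable. We do not exclude these jumps in general, so the result falls short of the original statement.

## 1. Results

### Setting

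On $(0,T)\times\mathbb R^3$, consider the Chorin–Temam system
$$
\partial_tu^\varepsilon-\Delta u^\varepsilon+\nabla p^\varepsilon=F(u^\varepsilon),\qquad
\varepsilon\partial_tp^\varepsilon+\operatorname{div}u^\varepsilon=0, \tag{1}
$$
where $F(u)=-(u\cdot\nabla)u-\frac12(\operatorname{div}u)u$. The data satisfy
$$
u_0^\varepsilon\to u_0,\qquad \sqrt\varepsilon\,p_0^\varepsilon\to0\qquad\text{in }L^2(\mathbb R^3). \tag{2}
$$
A *weak solution* is a distributional solution that is weakly continuous in $L^2$, takes these data, and satisfies
$$
\|u^\varepsilon(t)\|_2^2+\varepsilon\|p^\varepsilon(t)\|_2^2+2\int_0^t\|\nabla u^\varepsilon\|_2^2\le\|u_0^\varepsilon\|_2^2+\varepsilon\|p_0^\varepsilon\|_2^2. \tag{3}
$$
Its *energy defect* is the distribution
$$
R^\varepsilon=\partial_t\frac{|u^\varepsilon|^2+\varepsilon|p^\varepsilon|^2}{2}
+\operatorname{div}\Big[\Big(\frac{|u^\varepsilon|^2}{2}+p^\varepsilon\Big)u^\varepsilon\Big]
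-\Delta\frac{|u^\varepsilon|^2}{2}+|\nabla u^\varepsilon|^2 .
$$
For a Navier–Stokes solution $(u,p)$, the same formula with $\varepsilon=0$ defines $R$. The solution is *suitable* if $R\le0$.

### Previous work

Suitable solutions come from the work of Scheffer [1] and Caffarelli, Kohn and Nirenberg [2]. Donatelli and Marcati [3] used Strichartz estimates to prove that solutions of (1) converge to Leray solutions.

Donatelli and Spirito [4, Theorem 1.3] state that the limit is suitable if also $u_0^\varepsilon\in\dot H^1$; see also [5]. Their argument combines [3] with fractional time derivatives, following Guermond [6]. I know of no independent proof. Berselli and Spirito [7] treat a different scheme, with $-\varepsilon\Delta p$ in place of $\varepsilon\partial_tp$, which has no sound waves.

There are two difficulties with [4]. All references to it are to the arXiv version.

* Its Section 4 multiplies (1) by $u^\varepsilon\phi$, which is not justified in the energy class. This amounts to assuming $R^\varepsilon=0$. Where needed, we assume only $R^\varepsilon\le0$, as [7] does for its scheme.
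* Its central pressure bound, Lemma 3.4, is false. Section 5 below gives a counterexample.

### What is proved here

**Theorem.** Let $(u^\varepsilon,p^\varepsilon)$ be weak solutions of (1) satisfying (2). Every sequence $\varepsilon\to0$ has a subsequence with the following properties.

**(a)** We have $u^\varepsilon\to u$ in $L^2(0,T;L^2_{\rm loc})$, and $p^\varepsilon\to p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$ in distributions. The pair $(u,p)$ solves the Navier–Stokes equations, $u$ is weakly continuous in $L^2$, and
$$\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\le\|u_0\|_2^2 .$$
The initial value $u(0)$ is the divergence-free part of $u_0$. The measures $\mu^\varepsilon=\|\nabla u^\varepsilon(t)\|_2^2\,dt$ converge weakly to a finite measure $\mu$ on $[0,T]$.

**(b)** Let $\mathcal A$ be the set of atoms of $\mu$ in $(0,T)$, which is at most countable. For every real $\chi\in C_c^\infty((0,T)\times\mathbb R^3)$,
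$$
\langle R,\chi^2\rangle\le\liminf_{\varepsilon\to0}\langle R^\varepsilon,\chi^2\rangle
+C\|u_0\|_2\sum_{t\in\mathcal A}\|\chi(t)\|_\infty\|\nabla\chi(t)\|_\infty\,\mu(\{t\})^{3/2},
$$
where $C$ is an absolute constant.

**(c)** Suppose that $R^\varepsilon\le0$. For every real $\zeta\in C_c^\infty(\mathbb R^3)$, the function $e_\zeta(t)=\frac12\int\zeta^2|u(t)|^2$ has essential one-sided limits $e_\zeta(t\pm)$ in $(0,T)$. The pair $(u,p)$ is suitable if and only if
$$
e_\zeta(t+)\le e_\zeta(t-)\qquad\text{for all }t\in\mathcal A\text{ and all }\zeta. \tag{J}
$$
In particular, $(u,p)$ is suitable if $\mathcal A$ is empty, or if $u$ is right-continuous in $L^2_{\rm loc}$ at each point of $\mathcal A$.

Part (a) is essentially the result of [3], and we reprove it without Strichartz estimates. Parts (b) and (c) and the counterexample are, to my knowledge, new. The hypothesis $u_0^\varepsilon\in\dot H^1$ is not needed.

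**What is not proved.** Granting its implicit assumption on $R^\varepsilon$, the theorem of [4] amounts to the assertion that (J) always holds. I neither prove nor disprove this.

### Method

The defect equals, up to a harmless cubic term, the localized work done by $F(u)$. This removes the pressure from the problem. By the linear energy identity, the work done on a band of frequencies is nonnegative when the system starts from rest. Localizing this positivity costs a commutator, which we estimate with the trace inequality on spheres.

Computing the defect by mollification follows Duchon and Robert [8]. The frequency splitting in Lemma 1 is standard for viscous acoustics; see [9]. The use of dispersion in (a) follows [3, 10].

Beyond Sobolev embeddings, basic Fourier analysis and weak compactness, we use only the one-dimensional Hardy–Littlewood–Sobolev inequality [11, Theorem 4.3]:
$$
\iint\frac{f(t)f(s)}{|t-s|^{1/2}}\,ds\,dt\le C\|f\|_{L^{4/3}(\mathbb R)}^2\qquad(f\ge0). \tag{4}
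$$

## 2. The linear propagator

Write $c=\varepsilon^{-1/2}$, $\sigma^\varepsilon=\sqrt\varepsilon\,p^\varepsilon$ and $F^\varepsilon=F(u^\varepsilon)$. Let $Q=\nabla\Delta^{-1}\operatorname{div}$ and $P=I-Q$. By (3), Sobolev's inequality and $|F(u)|\le C|u||\nabla u|$,
$$
\begin{aligned}
&u^\varepsilon\text{ is bounded in }L^\infty_tL^2_x\cap L^2_tL^6_x\cap L^{10/3}_{t,x},\\
&F^\varepsilon\text{ is bounded in }L^2_tL^1_x\cap L^1_tL^{3/2}_x\cap L^{5/4}_{t,x}.
\end{aligned} \tag{5}
$$

The field $Pu^\varepsilon$ solves a forced heat equation. At frequency $\xi=r\omega$ with $|\omega|=1$, the vector $Y=(\omega\cdot\hat u^\varepsilon,\ i\hat\sigma^\varepsilon)$ solves
$$
Y'=MY+(\omega\cdot\hat F^\varepsilon,0),\qquad M=\begin{pmatrix}-r^2&-cr\\ cr&0\end{pmatrix}.
$$
Since $M+M^T\le0$, the matrix $e^{tM}$ is a contraction. Denote its first row by $(h(t,r),g(t,r))$. Duhamel's formula reads
$$
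u^\varepsilon(t)=z^\varepsilon(t)+\int_0^tS(t-s)F^\varepsilon(s)\,ds, \tag{6}
$$
where
$$
S(t)=e^{t\Delta}P+h(t,|D|)Q,\qquad z^\varepsilon(t)=S(t)u_0^\varepsilon+g(t,|D|)\nabla|D|^{-1}\sigma_0^\varepsilon .
$$
The identity $(M+\frac{r^2}2I)^2=-(c^2r^2-\frac{r^4}4)I$ shows that, as $c\to\infty$,
$$
e^{tM}=e^{-tr^2/2}\begin{pmatrix}\cos ctr&-\sin ctr\\ \sin ctr&\cos ctr\end{pmatrix}+o(1), \tag{7}
$$
uniformly for bounded $t\ge0$ and bounded $r$.

**Lemma 1.** For $t>0$ and $r\in\mathbb R$, one can write $h=\sum_{j=-1}^1e^{ijctr}h_j(t,r)$, where
$$
|h_j|+|r\partial_rh_j|+|g|^2\le\frac{C}{1+tr^2}
$$
and $C$ does not depend on $c$.

*Proof.* The substitution $(t,r)\mapsto(c^2t,r/c)$ reduces the claim to $c=1$. Let $\lambda_\pm$ be the roots of $\lambda^2+r^2\lambda+r^2=0$. When they are distinct,
$$
h=\frac{\lambda_+e^{t\lambda_+}-\lambda_-e^{t\lambda_-}}{\lambda_+-\lambda_-},\qquad
g=-r\,\frac{e^{t\lambda_+}-e^{t\lambda_-}}{\lambda_+-\lambda_-}.
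$$
Use a smooth partition of unity subordinate to the following three regions.

*Region $|r|<1$.* Here
$$\lambda_\pm=-\tfrac{r^2}2\pm ir\sqrt{1-r^2/4}=\pm ir-r^2\gamma_\pm(r),$$
with $\gamma_\pm$ smooth on $[-1,1]$ and $\operatorname{Re}\gamma_\pm=\frac12$. The coefficients $\lambda_\pm/(\lambda_+-\lambda_-)$ and $r/(\lambda_+-\lambda_-)$ are also smooth there. Factoring out $e^{\pm itr}$ defines $h_{\pm1}$, and all the quantities in the lemma are $O(e^{-tr^2/4})$.

*Region $\frac12<|r|<4$.* Here $\operatorname{Re}\lambda_\pm\le-\frac18$. Cauchy's formula for $e^{tM}$, on a fixed contour in $\{\operatorname{Re}\lambda\le-\frac1{16}\}$, gives $|e^{tM}|+|\partial_re^{tM}|\le Ce^{-t/16}$.

*Region $|r|>3$.* Put $q=\sqrt{1-4/r^2}\in[\frac12,1]$, so that $|rq'|\le C$. Then
$$\lambda_-=-\tfrac{1+q}2r^2,\qquad\lambda_+=-\tfrac2{1+q},\qquad\lambda_+-\lambda_-=qr^2 .$$
Hence $|h|+|r\partial_rh|+|g|^2\le C(e^{-tr^2/4}+r^{-2}e^{-t/2})$.

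Each bound is at most $C/(1+tr^2)$ on its region. The last two regions make up $h_0$. ∎

For $0<\tau<\delta<1$, put
$$B=e^{\tau\Delta}-e^{\delta\Delta}=b(|D|),\qquad b(r)=e^{-\tau r^2}-e^{-\delta r^2}.$$
Then
$$
b\ge0,\qquad b+|rb'|\le C\min(1,\sqrt\delta\,|r|). \tag{8}
$$

**Lemma 2.** Let $\zeta\in C_c^\infty(\mathbb R^3)$, let $v_1,v_2\in H^1$, and let $|G_i|\le|v_i||\nabla v_i|$ for $i=1,2$. Put $N(t)=t^{-1/2}\min(1,\delta/t)^{1/4}$. Then, with an absolute constant $C$,
$$
\big|\langle G_1,[\zeta,BS(t)]G_2\rangle\big|\le C\,N(t)\,\|\nabla\zeta\|_\infty\prod_{i=1}^2\|v_i\|_2^{1/2}\|\nabla v_i\|_2^{3/2}.
$$

*Proof.* We first show that the kernel $\mathcal K$ of $BS(t)$ satisfies
$$
|x||\mathcal K(x)|\le\kappa(|x|),\qquad\int_0^\infty\kappa(\rho)\,d\rho\le CN(t). \tag{9}
$$

Let $m(r)$ be either $b(r)h(t,r)$ or $b(r)e^{-tr^2}$. Both are even Schwartz functions. The kernel $k(|x|)$ of $m(|D|)$ satisfies
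$$\rho k(\rho)=\frac1{2\pi^2}\int_0^\infty rm(r)\sin(r\rho)\,dr .$$
So $\int_0^\infty\rho|k|\,d\rho\le C\|\widehat{rm}\|_{L^1(\mathbb R)}$.

By Lemma 1 and (8), $rm$ is a sum of at most three terms $e^{ijctr}f(r)$ with
$$
|f|\le\frac{C|r|}{1+tr^2},\qquad|f'|\le\frac{C\min(1,\sqrt\delta|r|)}{1+tr^2}.
$$
Thus $\|f\|_2\le Ct^{-3/4}$ and $\|f'\|_2\le Ct^{-1/4}\min(1,\delta/t)^{1/2}$. The factor $e^{ijctr}$ only translates $\hat f$. We also have the Carlson–Beurling inequality
$$\|\hat f\|_1\le C\|f\|_2^{1/2}\|f'\|_2^{1/2},$$
which follows by applying Cauchy–Schwarz on $|\rho|<L$ and on $|\rho|>L$ and optimizing in $L$. Therefore $\int_0^\infty\rho|k|\,d\rho\le CN(t)$.

To include the projections, put $\bar k(\rho)=\rho^{-3}\int_0^\rho s^2k(s)\,ds$. Then $\nabla\Delta^{-1}k=x\bar k$, so $m(|D|)Q$ has kernel
$$\bar k\,I+(k-3\bar k)\frac{x\otimes x}{|x|^2}.$$
By Fubini, $\int_0^\infty\rho|\bar k|\,d\rho\le\int_0^\infty\rho|k|\,d\rho$. Since $P=I-Q$, this proves (9).

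Next, for $v\in C_c^\infty$ and $|\omega|=1$,
$$\rho^2|v(x+\rho\omega)|^2\le2\int_\rho^\infty(|v||\nabla v|)(x+s\omega)\,s^2\,ds .$$
Integrate in $\omega$, and then against $\kappa(\rho)\,d\rho$. By density, every $v\in H^1$ satisfies
$$
\sup_x\int\kappa(|x-y|)\,|v(y)|^2\,dy\le CN(t)\|v\|_2\|\nabla v\|_2. \tag{10}
$$

The kernel of $[\zeta,BS(t)]$ is bounded by $\|\nabla\zeta\|_\infty\kappa(|x-y|)$. By Cauchy–Schwarz, the pairing in the lemma is at most
$$
\|\nabla\zeta\|_\infty\Big(\iint\kappa\,|\nabla v_1(x)|^2|v_2(y)|^2\Big)^{1/2}\Big(\iint\kappa\,|v_1(x)|^2|\nabla v_2(y)|^2\Big)^{1/2}.
$$
Apply (10) to each factor. ∎

## 3. Convergence: proof of (a)

By (5), $\partial_tPu^\varepsilon=\Delta Pu^\varepsilon+PF^\varepsilon$ is bounded in $L^2_tH^{-2}_x$. By Arzelà–Ascoli, along a subsequence, $Pu^\varepsilon(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. The limit is weakly continuous and divergence-free, with $u(0)=Pu_0$. It satisfies the stated energy inequality by (3). We may also assume that $\mu^\varepsilon\to\mu$ weakly.

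Fix $\delta>0$. The kernel of $e^{\delta\Delta}h(t,|D|)Q$ is
$$
K_t^\varepsilon(x)=\frac1{(2\pi)^3}\int_0^\infty h(t,r)\,r^2e^{-\delta r^2}\Omega(rx)\,dr,\qquad
\Omega(y)=\int_{S^2}\omega\otimes\omega\,e^{i\omega\cdot y}\,d\omega .
$$
The function $\Omega=-4\pi\nabla^2(\sin|y|/|y|)$ is continuous and vanishes at infinity. Hence the functions $r\mapsto r^2e^{-\delta r^2}\Omega(rx)$, for $x\in\mathbb R^3$, form a precompact subset of $L^1(0,\infty)$.

For $t>0$, the bound $|h|\le1$, formula (7) and the Riemann–Lebesgue lemma show that $h(t,\cdot)\to0$ weak-* in $L^\infty$. This convergence is uniform on precompact subsets of $L^1$, so $\|K_t^\varepsilon\|_\infty\to0$. Moreover $\|K_t^\varepsilon\|_\infty+\|K_t^\varepsilon\|_2\le C_\delta$, so $K_t^\varepsilon\rightharpoonup0$ in $L^2$.

By (6),
$$
e^{\delta\Delta}Qu^\varepsilon(t)=K_t^\varepsilon*u_0^\varepsilon+\int_0^tK_{t-s}^\varepsilon*F^\varepsilon(s)\,ds+O_\delta(\|\sigma_0^\varepsilon\|_2).
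$$
The first and last terms tend to zero pointwise, by (2). The middle term is at most $\|K^\varepsilon\|_{L^2_tL^\infty_x}\|F^\varepsilon\|_{L^2_tL^1_x}$, which tends to zero by dominated convergence. Hence
$$
e^{\delta\Delta}u^\varepsilon\to e^{\delta\Delta}u\quad\text{pointwise and boundedly on }(0,T)\times\mathbb R^3. \tag{11}
$$

Since $\|u^\varepsilon-e^{\delta\Delta}u^\varepsilon\|_{L^2_{t,x}}\le C\sqrt\delta$, and likewise for $u$, we get $u^\varepsilon\to u$ in $L^2(0,T;L^2_{\rm loc})$. Together with (5) and $\nabla u^\varepsilon\rightharpoonup\nabla u$, this gives
$$
u^\varepsilon\to u\ \text{ in }L^3_{\rm loc},\qquad F^\varepsilon\rightharpoonup F(u)\ \text{ in }L^{5/4}_{t,x}. \tag{12}
$$
Thus $\partial_tu=\Delta u+PF(u)$. This is the Navier–Stokes system with the stated pressure, and $p\in L^{3/2}_{t,x}\cap L^{4/3}_tL^2_x$.

Finally, let $\varphi$ be a test function. The field $\Psi=\nabla\Delta^{-1}\varphi$ and its derivatives lie in $L^2\cap L^\infty$. Testing the momentum equations with $\Psi$ gives
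$$
\iint p^\varepsilon\varphi=-\iint\big(F^\varepsilon\cdot\Psi+u^\varepsilon\cdot(\partial_t+\Delta)\Psi\big)\longrightarrow\iint p\varphi .\qquad∎
$$

## 4. The local energy inequality

### Proof of (b)

Put $\phi=\chi^2$ and
$$
W^\varepsilon(\tau)=\iint\phi\,F^\varepsilon\cdot e^{\tau\Delta}u^\varepsilon,\qquad
Z^\varepsilon=\frac12\iint|u^\varepsilon|^2u^\varepsilon\cdot\nabla\phi .
$$
Define $W$ and $Z$ in the same way from $u$. By (11) and (12),
$$
Z^\varepsilon\to Z,\qquad W^\varepsilon(\delta)\to W(\delta)\quad\text{for each }\delta>0. \tag{13}
$$
Below, $C_\chi$ may depend on $\chi$, $T$ and the bound on the data, but not on $\varepsilon$, $\tau$ or $\delta$.

**Step 1: the defect is a limit of the work.** We claim that, for each fixed $\varepsilon$,
$$
\langle R^\varepsilon,\phi\rangle+Z^\varepsilon=\lim_{\tau\to0}W^\varepsilon(\tau),\qquad
\langle R,\phi\rangle+Z=\lim_{\tau\to0}W(\tau). \tag{14}
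$$
One argument covers both cases, so we allow $\varepsilon\ge0$ and drop the superscript. Let a bar denote the action of $H=e^{\tau\Delta/2}$. The mollified fields are smooth in $x$ and absolutely continuous in $t$. They therefore satisfy
$$
\partial_t\frac{|\bar u|^2+\varepsilon\bar p^2}2+\operatorname{div}(\bar p\,\bar u)-\Delta\frac{|\bar u|^2}2+|\nabla\bar u|^2=\bar F\cdot\bar u .
$$
Test this with $\phi$ and let $\tau\to0$. The left side tends to $\langle R,\phi\rangle+Z$. Indeed, $u\in L^2_tH^1_x\cap L^3_{t,x}$, while $p\in L^2_{t,x}$ if $\varepsilon>0$ and $p\in L^{3/2}_{t,x}$ if $\varepsilon=0$.

The right side equals $W(\tau)+\iint F\cdot[H,\phi]\bar u$. We have
$$\|[H,\phi]\bar u\|_\infty\le C_\chi\tau^{1/2}\|\bar u\|_\infty\le C_\chi\tau^{1/4}\|u\|_6 .$$
So the last integral is at most $C_\chi\tau^{1/4}\|F\|_{L^2_tL^1_x}\|u\|_{L^2_tL^6_x}$. This proves (14).

**Step 2: the work is almost monotone in $\tau$.** Fix $\varepsilon>0$ and $0<\tau<\delta<1$, and put $G=\chi F^\varepsilon$. By (6),
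$$W^\varepsilon(\tau)-W^\varepsilon(\delta)=\int_0^T\langle G,\chi Bu^\varepsilon\rangle\,dt=I_0+I_1+I_2+I_3,$$
where, with double integrals taken over $0<s<t<T$,
$$
\begin{aligned}
I_0&=\iint\langle G(t),BS(t-s)G(s)\rangle,\\
I_1&=\int\langle\chi G,Bz^\varepsilon\rangle\,dt,\\
I_2&=\iint\langle G(t),BS(t-s)\big((\chi(t)-\chi(s))F^\varepsilon(s)\big)\rangle,\\
I_3&=\iint\langle G(t),[\chi(t),BS(t-s)]F^\varepsilon(s)\rangle .
\end{aligned}
$$

*The term $I_0$ is nonnegative.* Let $(v,q)$ solve the linear system (1) with force $G$ and zero data. At each frequency, the energy identity gives
$$
\operatorname{Re}\int_0^T\hat G\cdot\overline{\hat v}\,dt=\frac{|\hat v(T)|^2+\varepsilon|\hat q(T)|^2}2+|\xi|^2\int_0^T|\hat v|^2\,dt\ge0 .
$$
Multiply by $b(|\xi|)\ge0$ and integrate in $\xi$. The integrals converge because $G\in L^1_{t,x}$ and $b(|\xi|)$ is integrable.

*The terms $I_1$ and $I_2$ are small.* We use the embedding $L^{3/2}\subset\dot H^{-1/2}$ and the bound on $F^\varepsilon$ in $L^1_tL^{3/2}_x$. Lemma 1 and (8) give
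$$
\|Bz^\varepsilon(t)\|_{\dot H^{1/2}}\le C\delta^{1/4}\|\nabla z^\varepsilon(t)\|_2\le C_\chi\delta^{1/4}t^{-1/2},\qquad
\|BS(t)\|_{\dot H^{-1/2}\to\dot H^{1/2}}\le\frac{C\sqrt\delta}{t}.
$$
Since $\chi$ vanishes near $t=0$, the first bound gives $|I_1|\le C_\chi\delta^{1/4}$. Since $\|\chi(t)-\chi(s)\|_\infty\le C_\chi(t-s)$, the second gives $|I_2|\le C_\chi\delta^{1/2}$.

*The term $I_3$.* Put
$$w(t)=\|\chi(t)\|_\infty\|\nabla\chi(t)\|_\infty,\qquad d(t)=\|\nabla u^\varepsilon(t)\|_2^{3/2},\qquad E_\varepsilon=\sup_t\|u^\varepsilon(t)\|_2 .$$
Extend $w$, $d$ and the measures by zero outside $[0,T]$. The function $w$ is continuous, and $\|d\|_{L^{4/3}(J)}^2=\mu^\varepsilon(J)^{3/2}$ for every interval $J$. By Lemma 2,
$$|I_3|\le CE_\varepsilon\iint w(t)\,N(t-s)\,d(t)\,d(s)\,ds\,dt .$$

Let $\ell=\sqrt\delta$. If $t-s>\ell$, then $N(t-s)\le\delta^{1/8}(t-s)^{-1/2}$. By (4), these pairs contribute at most $C_\chi\delta^{1/8}$. Every other pair lies in $J_n\times J_n$ for some $J_n=[(n-1)\ell,(n+1)\ell]$, and we apply (4) on each $J_n$.

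Collecting the four terms, letting $\tau\to0$ and using (14), we obtain
$$
W^\varepsilon(\delta)-Z^\varepsilon\le\langle R^\varepsilon,\phi\rangle+C_\chi\delta^{1/8}+CE_\varepsilon\sum_n\big(\max_{J_n}w\big)\,\mu^\varepsilon(J_n)^{3/2}. \tag{15}
$$

**Step 3: passage to the limit.** Let $\varepsilon\to0$ in (15). We use (13), the bound $\limsup E_\varepsilon\le\|u_0\|_2$, and the inequality $\limsup\mu^\varepsilon(J_n)\le\mu(J_n)$ for closed intervals.

Each time $t$ lies in at most three of the $J_n$, and these are contained in $U_t=[t-2\ell,t+2\ell]$. Hence
$$
W(\delta)-Z\le\liminf_{\varepsilon\to0}\langle R^\varepsilon,\phi\rangle+C_\chi\delta^{1/8}+3C\|u_0\|_2\int\big(\max_{U_t}w\big)\,\mu(U_t)^{1/2}\,d\mu(t).
$$
Now let $\delta\to0$. By (14), the left side tends to $\langle R,\phi\rangle$. By dominated convergence, the last integral tends to
$$\int w(t)\,\mu(\{t\})^{1/2}\,d\mu(t)=\sum_{t\in\mathcal A}w(t)\,\mu(\{t\})^{3/2}.\qquad∎$$

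### Proof of (c)

Fix $\zeta$, and define a distribution on $(0,T)$ by $\langle R_\zeta,\eta\rangle=\langle R,\eta\zeta^2\rangle$. By the definition of $R$,
$$
R_\zeta-e_\zeta'\in L^1(0,T). \tag{16}
$$
Part (b), applied with $\chi=\theta(t)\zeta(x)$, gives $\langle R_\zeta,\theta^2\rangle\le\int\theta^2\,d\nu$ for the finite measure
$$\nu=C\|u_0\|_2\|\zeta\|_\infty\|\nabla\zeta\|_\infty\sum_{t\in\mathcal A}\mu(\{t\})^{3/2}\,\delta_t .$$

Mollifying with kernels of the form $\theta^2$ shows that $\nu-R_\zeta$ is a nonnegative distribution. So $R_\zeta$ is a Radon measure whose positive part is carried by $\mathcal A$. By (16), $e_\zeta$ agrees almost everywhere with a function of locally bounded variation, and
$$R_\zeta(\{t\})=e_\zeta(t+)-e_\zeta(t-).$$
Therefore (J) holds if and only if $R_\zeta\le0$ for every $\zeta$. Mollifying $R$ with product kernels $\eta(t)\zeta(x)^2$ shows that this is equivalent to $R\le0$.

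Finally, weak continuity of $u$ gives $e_\zeta(t)\le e_\zeta(t-)$. If $u$ is right-continuous in $L^2_{\rm loc}$ at $t$, then $e_\zeta(t+)=e_\zeta(t)$, so (J) holds at $t$. ∎

## 5. The pressure estimate of [4] is false

Lemma 3.4 of [4], with $s=1$ and $r=\frac12$, asserts that $p^\varepsilon$ is bounded in $H^{-1/2}(0,T;L^2)$.

**Proposition.** Let $f\ne0$ be real with $\hat f\in C_c^\infty(\mathbb R^3\setminus\{0\})$. Take
$$u_0^\varepsilon=0,\qquad\sqrt\varepsilon\,p_0^\varepsilon=\varepsilon^{1/8}f .$$
These data satisfy all the hypotheses of [4]. There is $\gamma>0$ such that, for small $\varepsilon$, every weak solution with these data satisfies
$$\|p^\varepsilon\|_{H^{-1/2}(0,T;L^2)}\ge\gamma\,\varepsilon^{-1/8}.$$

*Proof.* Put $\alpha=\varepsilon^{1/8}=c^{-1/4}$. By (3), $\|F^\varepsilon\|_{L^1_{t,x}}\le C\alpha^2$. Duhamel's formula, the contraction property of $e^{tM}$ and (7) give
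$$\hat\sigma^\varepsilon(t,\xi)=\alpha\,e^{-t|\xi|^2/2}\cos(ct|\xi|)\hat f(\xi)+o(\alpha),$$
uniformly on $[0,T]\times\operatorname{supp}\hat f$.

Take a nonzero $\eta\in C_c^\infty(0,T)$ with $\eta\ge0$, and put $\psi=\eta(t)\cos(ct|D|)f$. Interpolation between $L^2$ and $H^1$ in time gives $\|\psi\|_{H^{1/2}(\mathbb R;L^2)}\le Cc^{1/2}$. Since $\cos^2(ct|\xi|)\rightharpoonup\frac12$,
$$
\iint p^\varepsilon\psi=c\iint\sigma^\varepsilon\psi=c\alpha\Big(\frac12\int\eta(t)\|e^{t\Delta/4}f\|_2^2\,dt+o(1)\Big).
$$
By duality, the norm of $p^\varepsilon$ is at least $\gamma c^{1/2}\alpha=\gamma\varepsilon^{-1/8}$. ∎

The error arises in the proof of [4, Lemma 3.3]. After a Fourier transform in time, with dual variable $k$, the imaginary part of the energy identity is
$$2\pi k\big(\|\tilde u^\varepsilon\|^2-\varepsilon\|\tilde p^\varepsilon\|^2\big)=\operatorname{Im}\langle\tilde f^\varepsilon,\tilde u^\varepsilon\rangle ,$$
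in any of the spatial Sobolev norms used there. That proof drops the pressure term. Its sign does not allow this, and for a sound wave the two terms cancel.

The proposition refutes the lemma but not the theorem of [4], since the limit in this example is zero.

## 6. The remaining case

This section is heuristic and is not used above.

Consider a sound pulse with energy of order one, thickness $\varepsilon^{1/4}$ and width $\varepsilon^{1/8}$. Its amplitude is of order $\varepsilon^{-1/4}$. Its viscous, diffractive and nonlinear time scales are all $\varepsilon^{1/2}$, which is also the time it needs to travel a unit distance. In the limit, such a pulse would produce an atom of $\mu$ and carry energy instantaneously from one place to another.

Condition (2) excludes these pulses at time zero. It appears that a proof of (J) in general must show that singularities of the flow cannot emit and reabsorb them later.
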